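\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\na}{\nabla}
\newcommand{\nb}{\bar\nabla}
\newcommand{\ov}{\overline}
\newcommand{\ep}{\varepsilon}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Almost K\"ahler Einstein 4-manifolds]{On almost K\"ahler Einstein 4-manifolds of negative scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an integral formula on compact almost K\"ahler Einstein 4-manifolds which is quartic in the Nijenhuis tensor and which can force integrability when the scalar curvature is negative. It confirms the Goldberg conjecture whenever the $J$-anti-invariant part of the star-Ricci form is small relative to the Nijenhuis tensor. It also gives a gap theorem. If the symplectic form satisfies the Hodge index inequality, for instance if $b^+=1$ or if it admits a compatible K\"ahler metric, then a compatible Einstein metric with $s^*\le\frac{15}{16}s<0$ is K\"ahler. The constants do not depend on the manifold.
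\end{abstract}

\maketitle

\section{Introduction}

An almost Hermitian manifold $(M,g,J,\omega)$ is \emph{almost K\"ahler} if the form $\omega=g(J\cdot,\cdot)$ is closed. It is K\"ahler if, moreover, $J$ is integrable, or equivalently $D\omega=0$ for the Levi-Civita connection $D$. The star-Ricci form $\rho^*=R(\omega)$ and the star-scalar curvature $s^*=2\ip{\rho^*}{\omega}$ measure the difference between the two notions. On any almost K\"ahler manifold of scalar curvature $s$ one has
\begin{equation}\label{ss}
s^*-s=|D\omega|^2 ,
\end{equation}
see \cite{AD}. We write ${\rho^*}''$ for the $J$-anti-invariant part of $\rho^*$. In dimension 4 it vanishes exactly where $\omega$ is an eigenform of the self-dual Weyl tensor $W^+$.

Much of the work on curvature conditions in almost Hermitian geometry goes back to the conjecture of Goldberg \cite{Go} that a compact almost K\"ahler Einstein manifold is K\"ahler. Sekigawa \cite{Se} proved it for $s\ge0$ by means of an integral formula. Recent extensions to ALE spaces \cite{Gh} and to shrinking solitons \cite{Xi} also concern this sign. Addison, Dr\u{a}ghici and Lejmi \cite{ADL} use a related formula of Sekigawa to study Gray's first curvature condition, and they classify the Einstein almost Hermitian 4-manifolds that satisfy it.

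For $s<0$ the conjecture is open, even in dimension 4. There it is known when $s^*$ is constant \cite{Ar1}, when ${\rho^*}''=0$ \cite{Ar2} (see also \cite{OS,AAD}), and when $W^+$ is $J$-invariant \cite{AA}. Each of these hypotheses is an equation. The closest to ours is ${\rho^*}''=0$, which Armstrong treats by classifying all local solutions, a method that gives no information when ${\rho^*}''$ is merely small. Sekigawa's formula yields integrability under certain curvature inequalities \cite{Ki}, but for $s<0$ it bounds the size of $D\omega$ from above \cite{Dr,CF} and does not exclude small non-zero $D\omega$. Under the assumption $s^*<0$, LeBrun \cite{Le} showed that the manifold is minimal.

Our purpose is to obtain bounds in the opposite direction. Section 2 expresses the Einstein condition through the canonical Hermitian connection. Section 3 recalls a pointwise obstruction and derives some weighted versions of Sekigawa's formula. Section 4 contains the main new ingredient, Proposition \ref{quartic}. This is an integral formula of degree four in the Nijenhuis tensor, in which the uncontrolled curvature component $W^-$ occurs only inside squares of the favourable sign. The following two theorems are deduced from it in Section 5.

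\begin{theorem}\label{thmA}
Let $(M^4,g,J,\omega)$ be a compact almost K\"ahler Einstein 4-manifold with $s<0$. Then
\[
|s|\int_M (s^*-s)^2\,dV\;\le\;900\int_M (s^*-s)\,|{\rho^*}''|^2\,dV .
\]
In particular, if $|{\rho^*}''|^2\le\frac1{1000}|s|\,|D\omega|^2$ everywhere, the structure is K\"ahler.
\end{theorem}

\begin{theorem}\label{thmB}
Let $(M^4,\omega)$ be a compact symplectic 4-manifold such that
\begin{equation}\label{hodge}
c_1^2\,[\omega]^2\le (c_1\cdot[\omega])^2 .
\end{equation}
Then every $\omega$-compatible Einstein metric with $s^*\le\frac{15}{16}s<0$ is K\"ahler.
\end{theorem}

Inequality \eqref{hodge} holds if $b^+(M)=1$, and also if $c_1$ is a multiple of $[\omega]$. By the Hodge index theorem it holds as well if $\omega$ admits some compatible K\"ahler metric. Theorem \ref{thmB} makes no assumption on the volume, the injectivity radius or the Weyl tensor, and the metric is not assumed to be close to a K\"ahler metric. Corollary \ref{allM} gives a gap for the remaining symplectic forms.

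These results fall short of the full conjecture in dimension 4. Remark \ref{limits} indicates which term obstructs the argument. The constants are not optimal.

\section{Preliminaries}

From now on $(M^4,g,J,\omega)$ is a compact connected almost K\"ahler Einstein 4-manifold, scaled so that $s=-4$. Norms of forms are such that $|\omega|^2=2$. For complex numbers we put $\ip{a}{b}=\re(a\bar b)$. Repeated indices are summed over $1,2$.

\subsection{The canonical connection and the Einstein condition}
Let $\theta^1,\theta^2$ be a local unitary coframe of type $(1,0)$, so that $\omega=i\,\theta^j\wedge\bar\theta^j$. We trivialize the canonical bundle $K$ by $\theta^1\wedge\theta^2$. Since $d\omega=0$, the canonical Hermitian connection $\na=D-\frac12J(DJ)$ has torsion of type $(0,2)$, see \cite{Ga}. Its connection forms $\varphi^j_k$ therefore satisfy
\begin{equation}\label{str}
d\theta^j=-\varphi^j_k\wedge\theta^k+\bar\psi_j\,\bar\theta^1\wedge\bar\theta^2 .
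\end{equation}
The $K$-valued $(1,0)$-form $\psi=\psi_j\theta^j$ represents the Nijenhuis tensor. We set $u=|\psi_1|^2+|\psi_2|^2$.

By \eqref{str}, the connection matrix of $D$ in the coframe $(\theta,\bar\theta)$ is
\[
\begin{pmatrix}\varphi&-\bar\psi E\\ -\psi E&\bar\varphi\end{pmatrix},\qquad E=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Hence $D\omega=2i\,\psi\otimes\theta^1\wedge\theta^2+\text{c.c.}$, and \eqref{ss} gives $s^*=-4+8u$. If $\Omega=d\varphi+\varphi\wedge\varphi$, the upper left block of the curvature of $D$ is $\Omega+\psi\wedge\bar\psi\,\mathrm{Id}$. Thus the trace-free part of $\Omega$ is the curvature of $\Lambda^-M$, and $\rho^*=i(\tr\Omega+2\psi\wedge\bar\psi)$.

As $g$ is Einstein, the curvature of $\Lambda^-M$ is anti-self-dual and $\rho^*$ is self-dual \cite{Be}. We can therefore write
\begin{align}
\Omega^j_k&=\Sigma_{k\bar ja\bar b}\,\theta^a\wedge\bar\theta^b+\tfrac12\delta_{jk}\tr\Omega ,\notag\\
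\tr\Omega&=\gamma_{a\bar b}\,\theta^a\wedge\bar\theta^b+2p\,\theta^1\wedge\theta^2-2\bar p\,\bar\theta^1\wedge\bar\theta^2 ,\label{trace}\\
\gamma_{a\bar b}&=(2u-1)\delta_{ab}-2\psi_a\bar\psi_b ,\notag
\end{align}
where $p$ is a section of $K$ and $\Sigma_{k\bar ka\bar b}=\Sigma_{k\bar ja\bar a}=0$. With $P=|p|^2$ we have
\begin{equation}\label{dict}
s^*-s=8u,\qquad |{\rho^*}''|^2=8P .
\end{equation}

Let $\na_a$ and $\nb_a$ denote the components of covariant derivatives along the frame dual to $\theta^a$ and $\bar\theta^a$. Differentiating \eqref{str} gives the first Bianchi identity $\Omega^j_k\wedge\theta^k=d^\na(\bar\psi_j\bar\theta^1\wedge\bar\theta^2)$. Its $(1,2)$-part is
\begin{equation}\label{dbar}
\nb_k\psi_j=-p\,\delta_{kj}.
\end{equation}
Its $(2,1)$-part says that $R_{k\bar ja\bar b}=\Sigma_{k\bar ja\bar b}+\frac12\delta_{jk}\gamma_{a\bar b}$ satisfies
\[
R_{k\bar ja\bar b}-R_{a\bar jk\bar b}=\psi_k\bar\psi_j\delta_{ab}-\psi_a\bar\psi_j\delta_{kb}.
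\]
Contracting $k$ with $j$, and then conjugating, we get
\begin{equation}\label{Sig}
\Sigma_{a\bar kk\bar b}=\Sigma_{k\bar ba\bar k}=-\tfrac12\delta_{ab}.
\end{equation}

The Ricci identities for a $K^m$-valued $(1,0)$-form $\alpha$ read
\begin{gather}
[\na_a,\nb_b]\alpha_j=-\Sigma_{j\bar ka\bar b}\,\alpha_k-(m+\tfrac12)\gamma_{a\bar b}\,\alpha_j ,\label{ric1}\\
[\na_1,\na_2]=-\psi_a\nb_a-c\,p,\qquad [\nb_1,\nb_2]=-\bar\psi_a\na_a+c\,\bar p ,\label{ric2}
\end{gather}
with $c=2m+1$. Relations \eqref{ric2} also hold on sections of $K^m$, with $c=2m$.

\subsection{Integration by parts}
We write $F\equiv G$ when $\int_MF\,dV=\int_MG\,dV$. The torsion of $\na$ is trace-free, so $\na$-divergences integrate to zero. For a $K^m$-valued $(1,0)$-form $\alpha$, let
\[
\curl\alpha=\na_1\alpha_2-\na_2\alpha_1\in\Gamma(K^{m+1}),
\]
and let $B(\alpha)$ be the matrix with entries $B_{bj}=\nb_b\alpha_j$. Then $\tr B(\alpha)\equiv0$ if $m=0$, and $\curl\alpha\equiv0$ if $m=-1$.

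\begin{lemma}\label{curl}
For every $K^m$-valued $(1,0)$-form $\alpha$,
\begin{equation}\label{curl1}
|\curl\alpha|^2\equiv|B_{12}|^2+|B_{21}|^2-2\ip{B_{11}}{B_{22}}+m|\alpha|^2-(2m+1)|\bar\psi_j\alpha_j|^2 .
\end{equation}
If $m=0$ and $\bar\psi_j\alpha_j=0$, then also
\begin{equation}\label{curl2}
|\curl\alpha|^2\equiv|B_{12}-\ov{B_{21}}|^2-4\im B_{11}\im B_{22}.
\end{equation}
\end{lemma}

\begin{proof}
We have $|\curl\alpha|^2=\na_i\alpha_j\ov{\na_i\alpha_j}-\na_i\alpha_j\ov{\na_j\alpha_i}$. Integrating each term by parts twice gives
\[
|\curl\alpha|^2\equiv|B|^2-|\tr B|^2+\bar\alpha_j[\na_i,\nb_i]\alpha_j-\bar\alpha_i[\na_i,\nb_j]\alpha_j .
\]
By \eqref{ric1} and \eqref{Sig}, the two curvature terms are, respectively,
\[
(2m+1)(1-u)|\alpha|^2\quad\text{and}\quad
\tfrac12|\alpha|^2+(m+\tfrac12)\big((1-2u)|\alpha|^2+2|\bar\psi_j\alpha_j|^2\big).
\]
This proves \eqref{curl1}. Under the additional hypotheses,
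\[
d(\alpha+\bar\alpha)=(\curl\alpha)\,\theta^1\wedge\theta^2+(\ov{\curl\alpha})\,\bar\theta^1\wedge\bar\theta^2+(\ov{B_{jb}}-B_{bj})\,\theta^j\wedge\bar\theta^b .
\]
The square of this exact form integrates to zero, which is \eqref{curl2}.
\end{proof}

\subsection{Adapted frames}
Put $a_{ij}=\na_i\psi_j$ and $q=\curl\psi\in\Gamma(K^2)$. Besides $\psi$, we use three smooth $(1,0)$-forms, with values in $K^{-2}$, $K^0$ and $K^3$ respectively:
\[
\psi^\perp=(-\bar\psi_2,\bar\psi_1),\qquad \beta_j=\bar\psi_ia_{ij},\qquad \xi_i=\psi_1a_{i2}-\psi_2a_{i1}.
\]

All integrations by parts below involve globally smooth tensors. To evaluate the resulting integrands at a point, we choose a unitary frame there in which $\psi=(f,0)$ with $f=\sqrt u$. At zeros of $\psi$ any measurable choice of frame will do. The frame itself is never differentiated. In such a frame we write
\begin{gather*}
a=\begin{pmatrix}x&y\\ z&w\end{pmatrix},\qquad v=x-\bar p,\qquad p_i=f\,\na_ip,\qquad q_1=f\,\na_1q,\\
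Q=|q|^2,\qquad r=\re p_1,\qquad \sigma=\re(pv),\qquad n=|v|^2+|z|^2,\qquad \ep=1-3u .
\end{gather*}
Thus $q=y-z$, $\psi^\perp=(0,f)$, $\beta=(fx,fy)$ and $\xi=(fy,fw)$. From \eqref{dbar},
\begin{equation}\label{perp}
\na_1u=fv,\qquad\na_2u=fz,\qquad B(\psi^\perp)=\begin{pmatrix}-\bar y&\bar x\\-\bar w&\bar z\end{pmatrix},
\end{equation}
and for any section $\phi$ of a power of $K$,
\begin{equation}\label{curlphi}
\curl(\phi\psi)=\phi q-f\na_2\phi,\qquad \curl(\phi\psi^\perp)=f\na_1\phi-2\bar p\,\phi .
\end{equation}

\section{A pointwise obstruction and weighted forms of Sekigawa's formula}

We begin with the antiholomorphic derivatives of $p$ and $q$.

\begin{lemma}\label{der}
In an adapted frame,
\[
\nb_1p=fy,\qquad \nb_2p=-f(v-2\bar p),\qquad f\,\nb_1q=p_2,\qquad f\,\nb_2q=\ep u-p_1 .
\]
\end{lemma}

\begin{proof}
Apply the second relation of \eqref{ric2} to $\psi$ and use \eqref{dbar}. In any unitary frame this gives
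\begin{equation}\label{dp}
\nb_1p=\beta_2-3\bar p\psi_2,\qquad \nb_2p=-(\beta_1-3\bar p\psi_1).
\end{equation}
Next, \eqref{dbar} and \eqref{ric1} give
\begin{equation}\label{da}
\nb_ba_{ij}=-\delta_{bj}\na_ip+\Sigma_{j\bar ki\bar b}\,\psi_k+\tfrac32\gamma_{i\bar b}\,\psi_j .
\end{equation}
In an adapted frame $\gamma=\mathrm{diag}(-1,2u-1)$, and $\Sigma_{2\bar11\bar b}-\Sigma_{1\bar12\bar b}=\Sigma_{2\bar kk\bar b}=-\frac12\delta_{2b}$. The formulas for $q=a_{12}-a_{21}$ follow.
\end{proof}

Let $\Gamma=a\bar a$ be the matrix with entries $a_{ij}\ov{a_{jk}}$, so that
\[
\tr\Gamma=|x|^2+|w|^2+2\ip yz .
\]
From \eqref{dbar}, \eqref{Sig}, \eqref{perp}, \eqref{da} and Lemma \ref{der} we obtain
\begin{equation}\label{traces}
\begin{gathered}
\tr B(\beta)=\tr\Gamma-2p_1-2u,\qquad \tr B(\bar p\psi)=\ov{p_1}-2P,\\
\tr B(q\psi^\perp)=\ep u-p_1-Q .
\end{gathered}
\end{equation}

The next relation is not new. It is a form of the obstruction found by Armstrong \cite{Ar0} through Cartan--K\"ahler theory, which also underlies the pointwise version of Sekigawa's formula in \cite{ADM}; see \cite[\S4]{AD}. We include the short proof.

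\begin{prop}\label{obs}
At every point, $\ \tr\Gamma=2u+6r-8P$.
\end{prop}

\begin{proof}
By \eqref{dp}, $[\nb_1,\nb_2]p=-\tr B(\beta-3\bar p\psi)$. By \eqref{ric2}, the left side equals $2P-p_1$. Now use \eqref{traces}.
\end{proof}

\begin{cor}\label{sup}
We have $u\le\frac79$ on $M$.
\end{cor}

\begin{proof}
Since $\na_ju=\beta_j-q\psi^\perp_j-\bar p\psi_j$, relations \eqref{traces} and Proposition \ref{obs} give
\[
\nb_j\na_ju=\tfrac23(\tr\Gamma-P)+Q-\tfrac73u+3u^2 .
\]
At a positive maximum of $u$ the left side is non-positive, and $v=z=0$. Hence $\tr\Gamma-P=|w|^2\ge0$ there, and $3u^2\le\frac73u$.
\end{proof}

Write $F\equiv_jG$ when $u^jF\equiv u^jG$.

\begin{lemma}\label{quad}
For every integer $j\ge1$,
\begin{align}
r&\equiv_j2P-j\sigma,\label{w1}\\
\ip yz&\equiv_j3\sigma-|v|^2,\label{w2}\\
Q&\equiv_j\ep u-2P+j(4\sigma-n),\label{w3}\\
|y|^2&\equiv_j\ep u-2P+(4j+6)\sigma-|v|^2-(j+1)n,\label{w4}\\
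\ip qy&\equiv_j\ep u-2P+(4j+3)\sigma-(j+1)n,\label{w5}\\
|w|^2&\equiv_j2u+3P-(6j+8)\sigma+|v|^2.\label{w6}
\end{align}
Relations \eqref{w1} and \eqref{w3} also hold for $j=0$.
\end{lemma}

\begin{proof}
We use $\re\tr B(u^j\alpha)\equiv0$ for three scalar forms $\alpha$, together with \eqref{perp} and \eqref{traces}. The form $\alpha=\bar p\psi$ gives \eqref{w1}. For $\alpha=\beta-4\bar p\psi$ we have $\re\tr B(\alpha)=0$ by Proposition \ref{obs}. Thus $\ip v{v-3\bar p}+\ip zy\equiv_j0$, which is \eqref{w2}. The form $\alpha=q\psi^\perp$ gives $Q\equiv_j\ep u-r+j(\ip yz-|z|^2)$, and hence \eqref{w3}.

The last three relations follow from the pointwise identities
\begin{gather*}
|y|^2=Q+2\ip yz-|z|^2,\qquad \ip qy=Q+\ip yz-|z|^2,\\
|w|^2=\tr\Gamma-|x|^2-2\ip yz,\qquad |x|^2=|v|^2+2\sigma+P,
\end{gather*}
and from Proposition \ref{obs}.
\end{proof}

For $j=0$, relation \eqref{w3} is Sekigawa's formula in the present setting:
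\begin{equation}\label{sek}
Q+2P+3u^2\equiv u .
\end{equation}
The term on the right comes from $s<0$, and it is the reason why \eqref{sek} does not force $\psi$ to vanish.

\section{A quartic integral formula}

We compute $\int_M|\det a|^2$ in two ways. The first, by Lemma \ref{curl}, gives a lower bound precisely because $s<0$. The second uses Proposition \ref{obs} and gives an upper bound. We need three more abbreviations:
\[
t=\bar pq,\qquad \delta=pq-p_2,\qquad N=\re(\bar p^2y).
\]

\begin{lemma}\label{table}
The following table holds, where the last row defines $A_1,A_2,A_3$.
\[
\begin{array}{c|c|c|c}
\alpha&m&\curl\alpha&B(\alpha)\\ \hline
p\psi&2&\delta&\begin{pmatrix}uy-p^2&0\\-u(v-2\bar p)&-p^2\end{pmatrix}\\[3ex]
p\psi^\perp&-1&p_1-2P&\begin{pmatrix}-p\bar y&uy+p\bar x\\-p\bar w&p\bar z-u(v-2\bar p)\end{pmatrix}\\[3ex]
q\psi^\perp&0&q_1-2t&\begin{pmatrix}-q\bar y&p_2+q\bar x\\-q\bar w&\ep u-p_1+q\bar z\end{pmatrix}\\[3ex]
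q\psi&3&q^2-f\na_2q&\begin{pmatrix}p_2-pq&0\\ \ep u-p_1&-pq\end{pmatrix}\\[3ex]
\xi&3&2\det a&\begin{pmatrix}A_1&A_2\\A_3&-A_1-pq-p_2\end{pmatrix}
\end{array}
\]
Moreover,
\begin{equation}\label{A3}
\re A_3\equiv_1|y|^2-|w|^2-2\ip yz .
\end{equation}
\end{lemma}

\begin{proof}
The first four rows follow from \eqref{dbar}, \eqref{perp}, \eqref{curlphi} and Lemma \ref{der}. By \eqref{ric2}, $[\na_1,\na_2]\psi=-2p\psi$, so the second derivatives cancel in $\curl\xi$ and leave $2\det a$. By \eqref{dbar} and \eqref{da},
\[
\tr B(\xi)=-pq+f\,\nb_ia_{i2}=-pq-p_2 .
\]
Finally, the scalar form $(\bar\psi_i\xi_i)\psi^\perp$ has $\tr B=u(A_3+y\bar z+|w|^2)+uy(\bar z-\bar y)$. This gives \eqref{A3}.
\end{proof}

The tensor $W^-$ enters the table only through $A_1,A_2,A_3$. The next three lemmas deal with the derivatives of $p$ and $q$.

\begin{lemma}\label{plem}
We have
\begin{align}
Pr&\equiv P^2-\tfrac12uN,\label{Pr}\\
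Qr&\equiv2PQ-\ip{q_1}t-\ip{pq}{p_2},\label{Qr}\\
\ip{pq}{p_2}&\equiv PQ+Pr-\ep uP+u\re\big(t(v-2\bar p)\big),\label{pqp}\\
|\delta|^2&\equiv2uP-2P^2+2uN+u^2\big(|v-2\bar p|^2-5P\big),\label{del}\\
|p_1|^2&\equiv uP-2P^2+uN+u^2|y|^2 .\label{p1}
\end{align}
\end{lemma}

\begin{proof}
The forms $Pp\,\psi^\perp$, $Qp\,\psi^\perp$ and $P\bar q\,\psi$ are $K^{-1}$-valued, so their curls integrate to zero. By \eqref{curlphi} and Lemma \ref{der}, these curls are
\begin{gather*}
2Pp_1+up^2\bar y-2P^2,\qquad Qp_1+p\bar qq_1+pq\,\ov{p_2}-2PQ,\\
PQ-\bar p\bar qp_2+up\bar q\,\ov{(v-2\bar p)}-P(\ep u-\ov{p_1}).
\end{gather*}
Their real parts give the first three relations. Relation \eqref{del} is \eqref{curl1} for $p\psi$. For $p\psi^\perp$, formula \eqref{curl1} reads
\[
|p_1-2P|^2\equiv P\tr\Gamma+u^2|y|^2+6uN-uP .
\]
Proposition \ref{obs} and \eqref{Pr} turn this into \eqref{p1}.
\end{proof}

Write the entries of $\Gamma$ as
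\begin{align*}
\Gamma_{11}&=|x|^2+y\bar z=g_1+i\zeta,&\Gamma_{12}&=x\bar y+y\bar w=\tfrac12(S+Z),\\
\Gamma_{22}&=|w|^2+z\bar y=g_2-i\zeta,&\ov{\Gamma_{21}}&=x\bar z+z\bar w=\tfrac12(S-Z),
\end{align*}
with $g_1,g_2,\zeta$ real. Thus $Z=\bar qx+q\bar w$. Since $\det\Gamma=|\det a|^2$,
\begin{equation}\label{alg}
4|\det a|^2=4g_1g_2+4\zeta^2+|Z|^2-|S|^2 .
\end{equation}

\begin{lemma}\label{Tlem}
We have
\begin{align}
\tfrac12\re\big(p_2(S+Z)\big)&\equiv rg_2+\zeta\im p_1+2uN+u^2|y|^2+\ip{p_1}{A_3}-\ip{p_2}{A_1},\label{T1}\\
\re\big(\bar q(p_1z-p_2x)\big)&\equiv|p_1|^2+|p_2|^2-\ip{pq}{p_2}-\ep ur-2u\re(t\bar p)-u^2\ip qy .\label{T2}
\end{align}
\end{lemma}

\begin{proof}
Let $\alpha$ be a $K^3$-valued $(1,0)$-form and $B=B(\alpha)$. The form $(\psi_k\bar\alpha_k)\na_jp$ is $K^{-1}$-valued, so its curl integrates to zero. By \eqref{ric2} and Lemma \ref{der}, $[\na_1,\na_2]p=-2p^2-uy$. Hence
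\[
(a_{2k}\na_1p-a_{1k}\na_2p)\,\bar\alpha_k+(2p^2+uy)f\bar\alpha_1+p_1\ov{B_{21}}-p_2\ov{B_{11}}\equiv0 .
\]
For $\alpha=\xi$ the first term is $p_1\Gamma_{22}-p_2\Gamma_{12}$, and for $\alpha=q\psi$ it is $\bar q(p_1z-p_2x)$. Take real parts and use Lemma \ref{table}.
\end{proof}

\begin{lemma}\label{qlem}
We have $\ |q_1|^2+7PQ+4u\re\big(t(v-3\bar p)\big)\equiv G$, where
\[
G=2uQ+2(1-2u)u\ip qy+2\ep ur+2P^2-2uN-u^2\big(2|y|^2+|v-2\bar p|^2+7P\big).
\]
\end{lemma}

\begin{proof}
Apply \eqref{curl1} to $q\psi^\perp$ and use $\bar qy=Q+\bar qz$. This gives
\[
|q_1-2t|^2\equiv|p_2|^2+Q\tr\Gamma-2Qr+2\ep u\ip qy-2\re\big(\bar q(p_1z-p_2x)\big).
\]
Substitute Proposition \ref{obs}, \eqref{Qr} and \eqref{T2}. The terms $\ip{q_1}t$ cancel, and we are left with
\begin{multline*}
|q_1|^2+4PQ+|p_2|^2+2\ip{pq}{p_2}-4u\re(t\bar p)\\
\equiv2uQ+2(1-2u)u\ip qy+2\ep ur-2|p_1|^2 .
\end{multline*}
Now $|p_2|^2=|\delta|^2-PQ+2\ip{pq}{p_2}$. So by \eqref{Pr}, \eqref{pqp} and \eqref{del}, the left side has the same integral as
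\[
|q_1|^2+7PQ+4u\re\big(t(v-3\bar p)\big)+2P^2-2uP+u^2\big(|v-2\bar p|^2+7P\big).
\]
Using \eqref{p1} on the right side completes the proof.
\end{proof}

We can now state the main formula.

\begin{prop}\label{quartic}
Let $e=|w|^2-|x|^2+r$. On a compact almost K\"ahler Einstein 4-manifold with $s=-4$,
\begin{multline*}
\int_M\Big(e^2+|A_3+2p_1|^2+|A_2|^2+2|A_1+\tfrac12\delta|^2+|S-\ov{p_2}|^2+3u(|y|^2+|w|^2)\Big)dV\\
=\int_M\Big((2u+5r-8P)^2+4|p_1|^2+\tfrac12|\delta|^2+|q_1-2t|^2+3u^2|y|^2-8uN\Big)dV .
\end{multline*}
\end{prop}

\begin{proof}
Formula \eqref{curl1} for $\xi$ is
\begin{equation}\label{first}
\begin{split}
4|\det a|^2\equiv{}&|A_2|^2+|A_3|^2+2|A_1|^2+2\ip{A_1}{pq+p_2}\\
&+3u(|y|^2+|w|^2)-7u^2|y|^2 .
\end{split}
\end{equation}
Formula \eqref{curl2} applies to $q\psi^\perp$, whose matrix has $\im B_{11}=-\zeta$ and $\im B_{22}=\zeta-\im p_1$. It gives
\[
|q_1-2t|^2\equiv|Z+\ov{p_2}|^2+4\zeta^2-4\zeta\im p_1 .
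\]
Insert this in \eqref{alg}, and eliminate $4\zeta\im p_1-2\re(p_2Z)$ by means of \eqref{T1}. The result is
\begin{equation}\label{second}
\begin{split}
4|\det a|^2\equiv{}&4g_2(g_1-r)+|q_1-2t|^2-|S-\ov{p_2}|^2\\
&-8uN-4u^2|y|^2-4\ip{p_1}{A_3}+4\ip{p_2}{A_1}.
\end{split}
\end{equation}
Since $g_1+g_2=\tr\Gamma$ and $g_2-g_1+r=e$, Proposition \ref{obs} shows that
\[
4g_2(g_1-r)=(2u+5r-8P)^2-e^2 .
\]
Equate \eqref{first} with \eqref{second} and complete the squares in $A_1$ and $A_3$.
\end{proof}

\begin{remark}\rm
The choice of $\det a$ was suggested by the residue formula of Baum and Bott \cite{BB}. On a K\"ahler surface, a holomorphic $K$-valued 1-form with non-degenerate zeros defines a foliation whose residues are $q^2/\det a$, and Proposition \ref{obs} would restrict their real parts. Here $\psi$ is not holomorphic, and the proof uses nothing about its zero set.
\end{remark}

\section{Towards the Goldberg conjecture}

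Both theorems follow from the next inequality.

\begin{prop}\label{key}
On a compact almost K\"ahler Einstein 4-manifold with $s=-4$,
\[
\int_M\mu(u)\,u^2\,dV\le\int_MC(u)\,uP\,dV,
\]
where
\[
\mu(u)=\frac{26}9-\frac{52}3u+103u^2,\qquad C(u)=\frac{(308+1456u)^2}{288+4986u}+\frac{47}3-\frac{95}2u .
\]
\end{prop}

\begin{proof}
Put $h=-\re(A_3+2p_1)$. We have $e^2\ge\frac83ue-\frac{16}9u^2$ and $h^2\ge2uh-u^2$. So the integrand on the left in Proposition \ref{quartic} is at least
\begin{equation}\label{L}
\tfrac83ue+2uh-\tfrac{25}9u^2+3u(|y|^2+|w|^2).
\end{equation}

On the right, first set aside the term $|q_1-2t|^2$. Use $r^2\le|p_1|^2$, and then \eqref{Pr}, \eqref{del} and \eqref{p1}. The integral of the other terms is at most that of
\begin{equation}\label{R1}
4u^2+20ur-2uP-75P^2+62uN+u^2\big(32|y|^2+\tfrac12|v-2\bar p|^2-\tfrac52P\big).
\end{equation}
For the term set aside, let $\tau=u(v-3\bar p)$. Since $|t|^2=PQ$,
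\[
\tfrac53\big(|q_1|^2+7PQ+4\re(t\tau)\big)+\tfrac{20}3|\tau|^2-|q_1-2t|^2=\tfrac23|q_1+3t|^2+\tfrac53|t+2\bar\tau|^2 .
\]
By Lemma \ref{qlem}, the integral of $|q_1-2t|^2$ is therefore at most that of
\begin{equation}\label{R2}
\tfrac53G+\tfrac{20}3u^2|v-3\bar p|^2 .
\end{equation}

In the sum of \eqref{R1} and \eqref{R2}, the terms in $P^2$ and $N$ are $-\frac{215}3P^2+\frac{176}3uN$. This is at most $\frac{37}3u^2|y|^2$, because $|N|\le P|y|$ and $176^2<4\cdot215\cdot37$. Comparing with \eqref{L}, we obtain
\begin{equation}\label{F}
\int_M(uF_1+u^2F_2)\,dV\le0,
\end{equation}
where
\begin{align*}
F_1&=\tfrac83e+2h-\tfrac{61}9u-\tfrac{70}3r+2P+3(|y|^2+|w|^2)-\tfrac{10}3\big(Q+\ip qy\big),\\
F_2&=-41|y|^2+\tfrac{20}3\ip qy+10r+\tfrac76|v-2\bar p|^2+\tfrac{85}6P-\tfrac{20}3|v-3\bar p|^2 .
\end{align*}

These expressions are evaluated by Lemma \ref{quad} and \eqref{A3}. For $j=1$ we get $r\equiv_12P-\sigma$ and
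\begin{align*}
e&\equiv_12u+4P-17\sigma,\\
h&\equiv_1u+3u^2+P-16\sigma+2n,\\
|y|^2+|w|^2&\equiv_13u-3u^2+P-4\sigma-2n,\\
Q+\ip qy&\equiv_12\ep u-4P+11\sigma-3n .
\end{align*}
For $F_2$ we use \eqref{w1}, \eqref{w4} and \eqref{w5} with $j=2$, and $|v-k\bar p|^2=|v|^2-2k\sigma+k^2P$. Altogether,
\begin{align*}
F_1&\equiv_1\tfrac{26}9u+17u^2-\tfrac{47}3P-\tfrac{308}3\sigma+8n,\\
F_2&\equiv_2-\tfrac{103}3\ep u+\tfrac{95}2P-\tfrac{1456}3\sigma+\tfrac{71}2|v|^2+103n .
\end{align*}
As $n\ge|v|^2$, inequality \eqref{F} implies
\begin{equation}\label{last}
\int_Mu\Big(\mu(u)u+\big(\tfrac{95}2u-\tfrac{47}3\big)P-\tfrac{308+1456u}3\,\sigma+\big(8+\tfrac{277}2u\big)|v|^2\Big)dV\le0 .
\end{equation}
Finally $|\sigma|\le|p||v|$, and minimizing over $|v|$ gives the result.
\end{proof}

The function $\mu$ decreases on $[0,\frac1{32}]$, and $C$ is convex on $[0,\infty)$. Direct evaluation gives
\begin{equation}\label{num}
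\min\mu>2.15,\quad \mu(\tfrac1{32})>2.44,\quad C(0)<346,\quad C(\tfrac1{32})<296,\quad C(\tfrac79)<477 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmA}]
The statement is scale invariant, so we may take $s=-4$. By Corollary \ref{sup}, convexity and \eqref{num}, we have $C(u)<477$ on $M$. Since $477<225\cdot2.15$, Proposition \ref{key} gives $\int_Mu^2\le225\int_MuP$. By \eqref{dict}, this is the stated inequality. Under the pointwise hypothesis it forces $s^*=s$, and then $D\omega=0$ by \eqref{ss}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Take $s=-4$. The hypothesis on $s^*$ then says that $u\le\frac1{32}$. The closed form $\eta=i\tr\Omega+\omega$ represents $2\pi c_1+[\omega]$. By \eqref{trace}, in an adapted frame
\[
\eta=2iu\,\theta^2\wedge\bar\theta^2+2ip\,\theta^1\wedge\theta^2-2i\bar p\,\bar\theta^1\wedge\bar\theta^2 .
\]
Thus $\eta\wedge\omega=2u\,dV$, $\eta\wedge\eta=8P\,dV$ and $\omega\wedge\omega=2\,dV$. The Gram determinant of $[\eta]$ and $[\omega]$ gives
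\begin{equation}\label{gram}
16\,\mathrm{Vol}(M)\int_MP\,dV-4\Big(\int_Mu\,dV\Big)^2=4\pi^2\big(c_1^2\,[\omega]^2-(c_1\cdot[\omega])^2\big).
\end{equation}
By \eqref{hodge} and the Cauchy--Schwarz inequality, $\int_MP\le\frac14\int_Mu^2$.

On $[0,\frac1{32}]$, convexity and \eqref{num} give $C(u)\le346-1600u$, and hence $uC(u)\le\frac{37}4$. Proposition \ref{key} now yields
\[
2.44\int_Mu^2\,dV\le\frac{37}4\int_MP\,dV\le\frac{37}{16}\int_Mu^2\,dV .
\]
As $\frac{37}{16}<2.44$, the function $u$ vanishes identically.
\end{proof}

When \eqref{hodge} fails, a gap already follows from Sekigawa's formula, by an argument of the type used in \cite{Dr}. Combining the two cases, we get a bound that depends only on the cohomology classes $c_1$ and $[\omega]$.

\begin{cor}\label{allM}
Let $g$ be a non-K\"ahler Einstein metric compatible with a symplectic form $\omega$ on a compact 4-manifold. Then $s<0$ and $c_1\cdot[\omega]<0$. With $\vartheta=c_1^2\,[\omega]^2/(c_1\cdot[\omega])^2$,
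\[
\max_M\frac{|D\omega|^2}{|s|}\;\ge\;
\begin{cases}\frac1{16}&\text{if }\vartheta\le1,\\ \vartheta-1&\text{if }\vartheta>1.\end{cases}
\]
\end{cor}

\begin{proof}
We have $s<0$ by \cite{Se}, so take $s=-4$. Then $|D\omega|^2/|s|=2u$. Let $u_0$ and $P_0$ be the mean values of $u$ and $P$. By \eqref{sek}, $2P_0\le u_0-3u_0^2$. In particular $u_0\le\frac13$, and
\[
2\pi c_1\cdot[\omega]=2(u_0-1)\mathrm{Vol}(M)<0 .
\]
The case $\vartheta\le1$ is Theorem \ref{thmB}. In general, \eqref{gram} gives
\[
(\vartheta-1)(1-u_0)^2=4P_0-u_0^2\le2u_0-7u_0^2\le2u_0(1-u_0)^2 ,
\]
so that $2u_0\ge\vartheta-1$.
\end{proof}

\begin{remark}\label{limits}\rm
In \eqref{last}, the only terms that can be negative are those in $P$ and $\sigma$, and both vanish with ${\rho^*}''$. The large constant $C(u)$ comes almost entirely from $\sigma$, which is proportional to $\ip{{\rho^*}''}{D_{\mathrm{grad}\,s^*}\omega}/(s^*-s)$. We do not know how to control this term without a hypothesis such as those of Theorems \ref{thmA} and \ref{thmB}.
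\end{remark}

\end{document}
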